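\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Beyond the extreme values]{On indefinite problems beyond the extreme values of the Nehari manifold method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=\lambda u+f(x)g(u)$, where $f$ is a bounded sign-changing weight and $g$ is superlinear of power type. We prove that the energy has no unbounded Cerami sequence, whatever $\lambda$ and $f$ are. The customary hypotheses on the zero set of $f$, including nonresonance, can therefore be dropped. We obtain infinitely many solutions for every $\lambda$ when $g$ is odd and subcritical, and a nontrivial solution in the non-odd and critical cases. For the $p$-Laplacian and for quasilinear systems, minimax on the Nehari manifold gives infinitely many solutions for almost every $\lambda$. We also disprove a conjecture of Il'yasov on such systems.
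\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_\lambda$ be a functional on a Banach space $W$ that depends on a real parameter $\lambda$. The Nehari manifold method (NMM) \cite{Neh} seeks its critical points among its minimizers on
$$
\mathcal N_\lambda=\{u\in W\setminus0:\ \Phi_\lambda'(u)u=0\}.
$$
This is legitimate as long as $t\mapsto\Phi_\lambda(tu)$ has nonzero second derivative at $t=1$ for all $u\in\mathcal N_\lambda$. Il'yasov \cite{Il} computed the \emph{extreme values} of $\lambda$, at which this property is lost, from a nonlinear Rayleigh quotient. His first example is the problem with indefinite nonlinearity
\begin{equation}\tag{$*$}\label{star}
-\Delta_pu=\lambda|u|^{p-2}u+f(x)|u|^{\gamma-2}u,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
where $p<\gamma\le p^*$. Its extreme value, found by Ouyang \cite{Ou} for $p=2$, is
$$
\lambda^*=\inf\Big\{\frac{\int|\nabla u|^p}{\int|u|^p}:\ u\ne0,\ \int f|u|^\gamma\ge0\Big\}.
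$$
Positive solutions below $\lambda^*$ are constructed in \cite{AT,DP,Ou}, and slightly above $\lambda^*$ in \cite{IS}. Beyond $\lambda^*$ the set $\mathcal N_\lambda$ can contain degenerate points, at which $\int(|\nabla u|^p-\lambda|u|^p)$ and $\int f|u|^\gamma$ both vanish. A bound on the energy then gives no evident bound on the norm. One is led to ask \emph{whether the problem remains solvable for an arbitrary parameter and an arbitrary weight}.

For $p=2$ this question has been studied by Alama and Tarantello \cite{AT}, Alama and Del Pino \cite{AD}, Ramos, Terracini and Troestler \cite{RTT}, Chang and Jiang \cite{CJ} and, up to critical growth, by Grossi, Magrone and Matzeu \cite{GMM}. The results known to us all restrict the pair $(\lambda,f)$. Either the zero set of $f$ is negligible or nondegenerate, or $\lambda$ is not an eigenvalue of $-\Delta$ on the zero set, or the negative part of $f$ is small. In the resonant case the usual compactness argument ends with an eigenfunction of the zero set and gives no contradiction.

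We show that none of these restrictions is needed when the nonlinearity is a power up to a Lipschitz term. The starting point is the following observation.

\emph{An eigenfunction of the zero set drops out of the energy of a Cerami sequence. It also fails to solve the linear equation in the whole domain, and the defect is too singular to be balanced by the nonlinear term.}

It follows that all Cerami sequences are bounded (Theorem \ref{comp}). A second observation is that convexity of the nonlinearity on one small ball suffices to push any cycle down at a bounded cost in energy. This replaces the global deformation that is available when $f>0$ \cite{Wang}. For \eqref{star} with $p=2$ and $f^+\not\equiv0$ we obtain the following.
\begin{itemize}
\item If $\gamma<2^*$, there are infinitely many solutions for \emph{every} $\lambda\in\mathbb R$ (Theorem \ref{mult}). A nontrivial solution also exists for non-odd nonlinearities (Theorem \ref{sub}).
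\item If $\gamma=2^*$ and $f$ has a flat interior maximum, there is a nontrivial solution for every $\lambda>0$ when $N\ge6$, and for every $\lambda>0$ outside the spectrum when $N=4,5$ (Theorem \ref{crit}). For constant $f$ such results go back to \cite{BN,CFP}.
\end{itemize}
Neither the zero set nor the negative part of $f$ is subject to any condition.

For $p\neq2$ and for systems we fall short of this, and prove multiplicity for almost every $\lambda$ only (Theorem \ref{ae}). That is enough to enter the interval between the two first eigenvalues of the $(p,q)$-Laplacian system, where it was conjectured in \cite[Example 4]{Il} that NMM yields no solution. Theorem \ref{gap} shows that the conjecture fails even for local minimizers. We note also that \cite{RTT} allows more general nonlinearities than ours, in exchange for a nondegenerate zero set.

Section 2 collects the assumptions and some standard tools. Section 3 proves the compactness theorem. Sections 4 and 5 deal with existence and multiplicity, and Section 6 with the conjecture.

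\medskip
\noindent{\bf Notations}

Throughout, $\Omega\subset\mathbb R^N$ is a bounded connected open set, and $f\in L^\infty(\Omega)$ is positive on a set of positive measure. We write
\begin{itemize}
\item $|u|_s$ for the norm of $L^s(\Omega)$, and $\|u\|=|\nabla u|_p$ for that of $W^{1,p}_0(\Omega)$;
\item $H=W^{1,2}_0(\Omega)$, and $\sigma(\Omega)$ for the Dirichlet spectrum of $-\Delta$;
\item $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise;
\item $\Phi^c=\{\Phi\le c\}$, and $H_k$ for singular homology with $\mathbb Z_2$ coefficients.
\end{itemize}

\section{Preliminaries}

Our main object is the equation
\begin{equation}\label{P}
-\Delta u=\lambda u+f(x)g(u),\qquad u\in H,
\end{equation}
under the following assumption.

\begin{quote}
{\bf (G)} \emph{$g\in C^1(\mathbb R)$ and $g(0)=g'(0)=0$. There are $\ell_\pm>0$ and a finite $\gamma\in(2,2^*]$ such that $g-g_\infty$ has bounded derivative, where
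$$g_\infty(s)=\ell_+(s^+)^{\gamma-1}-\ell_-(s^-)^{\gamma-1}.$$}
\end{quote}

Let $G(s)=\int_0^sg$. Then
\begin{align}
|sg(s)-\gamma G(s)|&\le Cs^2,\label{G1}\\
G(s+t)-G(s)-g(s)t&\ge c|t|^\gamma-Ct^2\label{G2}
\end{align}
for all $s,t\in\mathbb R$, with $c>0$. The second inequality follows from Taylor's formula, since $g'(s)\ge c|s|^{\gamma-2}-C$. The solutions of \eqref{P} are the critical points of the $C^2$ functional
$$
\Phi(u)=\frac12a(u,u)-\int fG(u),\qquad a(u,v)=\int(\nabla u\cdot\nabla v-\lambda uv).
$$
A \emph{Cerami sequence} at level $c$ satisfies $\Phi(u_n)\to c$ and $(1+\|u_n\|)\|\Phi'(u_n)\|\to0$. Condition $(C)_c$ means that every such sequence has a convergent subsequence. We use three known results.

\smallskip
\noindent{\bf (T1)} \cite[Chapter 5]{GP} Suppose that $(C)_c$ holds for $c\in[c_1,c_2]$, that $(c_1,c_2]$ contains no critical value, and that there are finitely many critical points at level $c_1$. Then $\Phi^{c_1}$ is a strong deformation retract of $\Phi^{c_2}$.

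\smallskip
\noindent{\bf (T2)} \cite[Chapter 8]{MW} Let $0$ be an isolated critical point of a $C^2$ function $\varphi$ on a ball of $\mathbb R^m$, with $\varphi(0)=0$. Then the Brouwer index of $\nabla\varphi$ at $0$ equals $\sum_k(-1)^k\dim H_k(\varphi^0,\varphi^0\setminus0)$.

\smallskip
\noindent{\bf (T3)} \cite[Theorem 2.4]{BBF} Let $\Phi$ be even, with $\Phi(0)=0$, and let $(C)_c$ hold for $c>0$. Suppose that $\Phi\ge c_0>0$ on a sphere about $0$ in a closed subspace of finite codimension $m$, and that $\Phi$ is bounded above on a subspace of dimension $m+1$. Then $\Phi$ has a critical value $c\ge c_0$.

\begin{lem}\label{bumps}
{\rm(i)} Let $B\subset\Omega$ be an open set in which $\{f>0\}$ has positive measure, and let $\alpha>0$, $k\in\mathbb N$. There are nonnegative $w_1,\dots,w_k\in C_c^\infty(B)$ with disjoint supports such that $\int fw_j^\alpha>0$.

{\rm(ii)} For $1\le s<p^*$ and $\varepsilon>0$ there is a closed subspace of $W_0^{1,p}(\Omega)$ of finite codimension on which $|u|_s\le\varepsilon\|u\|$.
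\end{lem}

\begin{proof}
For (i), concentrate a fixed bump at $k$ Lebesgue points of $f$ where $f>0$. For (ii), the unit ball of $L^{s'}$ is precompact in the dual of $W_0^{1,p}(\Omega)$. Take the common kernel of a finite $\varepsilon$-net.
\end{proof}

\section{Compactness for all values of the parameter}

\begin{thm}\label{comp}
Assume {\bf (G)} and let $\lambda\in\mathbb R$. Then every Cerami sequence of $\Phi$ is bounded. If $\gamma<2^*$, then $(C)_c$ holds for every $c\in\mathbb R$.
\end{thm}

\begin{proof}
Introduce
$$
Z=\{u\in H:\ fu=0\text{ a.e.}\},\qquad E=\{e\in Z:\ a(e,\zeta)=0\ \text{ for all }\zeta\in Z\}.
$$
Thus $E$ is the eigenspace of the zero set. Since $\|e\|^2=\lambda|e|_2^2$ on $E$, its dimension is finite. Moreover,
\begin{equation}\label{inj}
e\mapsto a(e,\cdot)\in H^{-1}\quad\text{is injective on }E.
\end{equation}
Indeed, an element of the kernel solves $-\Delta e=\lambda e$ in $\Omega$. It is therefore analytic, and it vanishes on the set $\{f\ne0\}$ of positive measure.

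Let $(u_n)$ be a Cerami sequence. Write $u_n=e_n+w_n$ with $e_n\in E$ and $w_n\in E^\perp$. Note that $u_n=w_n$ a.e.\ on $\{f\neq0\}$.

\emph{Step 1: the component $e_n$ does not enter the energy.}
Since $fe_n=0$, $a(e_n,e_n)=0$ and $\|e_n\|\le\|u_n\|$, we have
$$
a(w_n,e_n)=a(u_n,e_n)=\Phi'(u_n)e_n\to0 .
$$
Hence $a(u_n,u_n)=a(w_n,w_n)+o(1)$, and so
$$
\gamma\Phi(u_n)-\Phi'(u_n)u_n=\Big(\frac\gamma2-1\Big)a(w_n,w_n)+\int f\big(w_ng(w_n)-\gamma G(w_n)\big)+o(1).
$$
The left side is bounded. By \eqref{G1},
\begin{equation}\label{low}
\|w_n\|^2\le C(1+|w_n|_2^2).
\end{equation}

\emph{Step 2: $(w_n)$ is bounded.}
Suppose that $s_n=\|w_n\|\to\infty$ along a subsequence. We may assume that $w_n/s_n\to w$ weakly in $H$, strongly in $L^2$ and a.e. Then $w\in E^\perp$, and $w\ne0$ by \eqref{low}. For $\zeta\in Z$ we have $a(w_n,\zeta)=\Phi'(u_n)\zeta\to0$, whence
\begin{equation}\label{wZ}
a(w,\zeta)=0\qquad\text{for all }\zeta\in Z.
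\end{equation}
For an arbitrary $\zeta\in H$,
\begin{equation}\label{eqe}
a(e_n,\zeta)=\int fg(w_n)\zeta-a(w_n,\zeta)+\Phi'(u_n)\zeta .
\end{equation}
The functions $g(w_n)/s_n^{\gamma-1}$ are bounded in $L^{\gamma'}$ and converge a.e., hence weakly, to $g_\infty(w)$. Divide \eqref{eqe} by $s_n^{\gamma-1}$ and recall that $\gamma>2$. By \eqref{inj} and the finite dimension of $E$, the functions $e_n/s_n^{\gamma-1}$ converge to some $e\in E$, and
$$
-\Delta e-\lambda e=fg_\infty(w)\quad\text{in }\Omega.
$$
The right side belongs to $L^{\gamma'}$, so $e\in W^{2,\gamma'}_{\rm loc}(\Omega)$. Applying \cite[Lemma 7.7]{GT} to $e$ and to $\nabla e$, we find that $\Delta e=0$ a.e.\ on $\{e=0\}$. That set contains $\{f\ne0\}$ up to a null set. Hence $fg_\infty(w)=0$ a.e., which means $w\in Z$. Now \eqref{wZ} gives $w\in E\cap E^\perp$, a contradiction.

\emph{Step 3: $(e_n)$ is bounded.}
By Step 2 and \eqref{eqe}, the functionals $a(e_n,\cdot)$ are bounded in $H^{-1}$. By \eqref{inj}, $(e_n)$ is bounded in $H$.

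Finally, for $\gamma<2^*$ the gradient of $\Phi$ is a compact perturbation of the identity. Bounded Cerami sequences are then precompact.
\end{proof}

\begin{rem}
Only Step 1 uses the factor $1+\|u_n\|$ in the definition of a Cerami sequence. For $p\ne2$ we have no substitute for the splitting $u_n=e_n+w_n$.
\end{rem}

\section{Existence result}

The proofs in this section go by contradiction. If $0$ is the only solution, it carries a cycle that cannot be pushed to negative energy. We first record this fact, with enough control of the cycle to treat critical growth.

\begin{lem}\label{cycle}
Assume {\bf (G)}, and assume that $\lambda\notin\sigma(\Omega)$ or that $g$ is odd near $0$. Suppose that $0$ is the only critical point of $\Phi$ and that $(C)_c$ holds for all $c<c^*$, where $0<c^*\le\infty$. Then there is an integer $k$ with the following property. For all $r,K>0$ there are a compact polyhedron $X$ of dimension at most $k$, closed sets $X_0,X_1\subset X$, numbers $\delta,\kappa>0$ and a continuous map $h:X\to\Phi^0$ such that:
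\begin{itemize}
\item[(a)] $\Phi(h)\le-K$ on $X_0$, and $\Phi(h)\le-\delta$ on $X\setminus X_1$;
\item[(b)] $|h|_\infty\le r$ on $X_1$; if $\lambda\notin\sigma(\Omega)$, then also $\Phi(h)\le-\kappa|h|_\infty^2$ on $X_1$;
\item[(c)] there is no homotopy $(h_t)_{0\le t\le R}$ with $h_0=h$ such that
$$
\Phi(h_t)<c^*\text{ on }X,\qquad\Phi(h_t)<0\text{ on }X_0,\qquad\Phi(h_R)<0\text{ on }X .
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be the span of the Dirichlet eigenfunctions with eigenvalue at most $\lambda$. It consists of bounded functions, and $\Phi''(0)=a$ is coercive on $V^\perp$. On a product $U$ of small balls in $V$ and $V^\perp$, the function $w\mapsto\Phi(z+w)$ is therefore strictly convex. By the implicit function theorem it has a minimum point $\omega(z)$ of class $C^1$, with $\omega(0)=0$.

Put $\varphi(z)=\Phi(z+\omega(z))$. This function is $C^2$, since $\nabla\varphi(z)$ is the projection of $\nabla\Phi(z+\omega(z))$ to $V$. Its only critical point is $0$.

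We need a uniform bound for $\omega$. For $b\in L^\infty$ let $Tb\in V^\perp$ satisfy $a(Tb,\zeta)=\int b\zeta$ for all $\zeta\in V^\perp$. The standard $L^\infty$ estimate gives $\|Tb\|+|Tb|_\infty\le C|b|_\infty$. As $g(0)=g'(0)=0$, for small $z$ the map $w\mapsto T(fg(z+w))$ is a contraction of the ball $\{|w|_\infty\le\|z\|\}$. Its fixed point lies in $V^\perp$ and is small in $H$, so it equals $\omega(z)$. Thus
\begin{equation}\label{sup}
|z+\omega(z)|_\infty\le C\|z\|.
\end{equation}

We claim that $H_k(\varphi^0,\varphi^0\setminus0)\neq0$ for some $k$. If $\lambda\notin\sigma(\Omega)$, then
\begin{equation}\label{neg}
\varphi(z)\le\Phi(z)\le-c\|z\|^2
\end{equation}
near $0$, and we take $k=\dim V$. If $g$ is odd near $0$, then the fixed point construction shows that $\omega$ is odd and $\varphi$ is even near $0$. By Borsuk's theorem the index of $\nabla\varphi$ is odd, and {\bf (T2)} proves the claim.

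The homotopy $z+w\mapsto z+(1-t)w+t\omega(z)$ does not increase $\Phi$. It preserves $(\Phi^0\cap U)\setminus0$, because $\Phi>0$ on $(V^\perp\cap U)\setminus0$. By excision, the map $z\mapsto z+\omega(z)$ induces an isomorphism
$$
H_k(\varphi^0,\varphi^0\setminus0)\cong H_k(\Phi^0,\Phi^0\setminus0),
$$
and the ball in $V$ may be taken as small as we wish.

Represent a nonzero class on the left by a map of a polyhedral pair $(X_1,A)$, with $\dim X_1\le k$ and $\dim A\le k-1$. After following the flow of $-\nabla\varphi$ for a short time, we may assume that $\varphi\le-\delta<0$ on the image of $A$. Composing with $z\mapsto z+\omega(z)$ defines $h$ on $X_1$. By \eqref{sup} and \eqref{neg}, property (b) holds if the ball is small.

We may assume $\delta\le K$. By {\bf (T1)}, $\Phi^{-\delta}$ deforms into $\Phi^{-K}$. Use this deformation to extend $h$ to $X=X_1\cup(A\times[0,1])$, and put $X_0=A\times\{1\}$. This gives (a), and the map
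$$
h_*:H_k(X,X_0)\to H_k(\Phi^0,\Phi^0\setminus0)
$$
is nonzero. For $0<c<c^*$, by {\bf (T1)} again, the inclusion into $(\Phi^c,\Phi^0\setminus0)$ is an isomorphism in homology. A homotopy as in (c) would make the composition zero for some such $c$. Hence none exists.
\end{proof}

\medskip
\noindent\emph{\bf Subcritical nonlinearity}
\medskip

\begin{thm}\label{sub}
Assume {\bf (G)} with $\gamma<2^*$. Suppose that there is an open set $B\subset\Omega$ on which $f\ge0$ and $f\not\equiv0$; this is automatic if $f$ is continuous. Then \eqref{P} has a nontrivial solution for every $\lambda\notin\sigma(\Omega)$. If $g$ is odd near $0$, it has one for every $\lambda\in\mathbb R$.
\end{thm}

\begin{proof}
Suppose not. By Theorem \ref{comp}, Lemma \ref{cycle} applies with $c^*=\infty$. Let $k$ be the integer it provides, and let $Y$ be spanned by $k+1$ functions from Lemma \ref{bumps}(i), supported in $B$, with $\alpha=\gamma$. Then $\int f|v|^\gamma\ge c\|v\|^\gamma$ on $Y$. Since $f\ge0$ on $B$, inequality \eqref{G2} gives
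\begin{equation}\label{barrier}
\Phi(u+v)\le\Phi(u)+\Phi'(u)v+C\|v\|^2-c\|v\|^\gamma\qquad(u\in H,\ v\in Y).
\end{equation}
The constants here do not depend on $u$. Put $\beta(t)=t+Ct^2-ct^\gamma$. Choose $K>\max_{t\ge0}\beta(t)$ and $R>0$ with $\beta(R)<0$. Take $h:X\to\Phi^0$ from Lemma \ref{cycle} for this $K$.

Let $y(x)$ be the orthogonal projection of $\nabla\Phi(h(x))$ to $Y$. A piecewise linear approximation of $y$ has an image of dimension at most $k<\dim Y$. After a small translation we obtain a continuous $\tilde y:X\to Y\setminus0$ with $\|y-\tilde y\|\le1$. Put $v=-\tilde y/\|\tilde y\|$. Then $\Phi'(h(x))v(x)\le1$, and \eqref{barrier} yields
$$
\Phi(h(x)+tv(x))\le\Phi(h(x))+\beta(t),\qquad t\ge0.
$$
The right side is negative for $x\in X_0$ and all $t$. It is also negative for $t=R$ and all $x$. This contradicts Lemma \ref{cycle}(c).
\end{proof}

\medskip
\noindent\emph{\bf Critical nonlinearity}
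\medskip

\begin{thm}\label{crit}
Let $N\ge4$, $g(s)=|s|^{2^*-2}s$ and $M=\operatorname{ess\,sup}f$. Suppose that $M-f(x)=o(|x-x_0|^2)$ as $x\to x_0$, for some $x_0\in\Omega$. Let $\lambda>0$, and assume $\lambda\notin\sigma(\Omega)$ if $N\in\{4,5\}$. Then \eqref{P} has a nontrivial solution.
\end{thm}

\begin{proof}
Multiplying $u$ by a constant, we may take $M=1$. Suppose that $0$ is the only solution. Let $S$ be the Sobolev constant and $c^*=S^{N/2}/N$.

A Cerami sequence at a level $c<c^*$ is bounded by Theorem \ref{comp}. Its weak limits are solutions, so $u_n\rightharpoonup0$. Consequently
$$
\|u_n\|^2=\int f|u_n|^{2^*}+o(1)\le S^{-2^*/2}\|u_n\|^{2^*}+o(1),\qquad\|u_n\|^2\to Nc .
$$
As $Nc<S^{N/2}$, this forces $u_n\to0$. Thus Lemma \ref{cycle} applies.

Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $x_0$, and put
$$
U_\varepsilon=\chi\,\frac{(N(N-2)\varepsilon^2)^{(N-2)/4}}{(\varepsilon^2+|x-x_0|^2)^{(N-2)/2}} .
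$$
Write $\theta=\varepsilon^2$ if $N\ge5$, and $\theta=\varepsilon^2|\log\varepsilon|$ if $N=4$. In both cases $\varepsilon^{N-2}=o(\theta)$. By \cite{BN},
$$
\|U_\varepsilon\|^2=S^{N/2}+O(\varepsilon^{N-2}),\qquad\int U_\varepsilon^{2^*}=S^{N/2}+O(\varepsilon^N),\qquad|U_\varepsilon|_2^2\ge c\theta .
$$
The flatness of $f$ gives $\int(1-f)U_\varepsilon^{2^*}=o(\varepsilon^2)$. Hence there are $c_0,R>0$ such that, for small $\varepsilon$,
\begin{equation}\label{bubble}
\max_{t\ge0}\Phi(tU_\varepsilon)\le c^*-c_0\theta,\qquad\Phi(RU_\varepsilon)\le-1 .
\end{equation}

For $0\le t\le R$ consider the interaction $D_\varepsilon(u,t)=\Phi(u+tU_\varepsilon)-\Phi(u)-\Phi(tU_\varepsilon)$. It satisfies
$$
|D_\varepsilon(u,t)|\le R|a(u,U_\varepsilon)|+C\int\big(|u|^{2^*-1}U_\varepsilon+|u|U_\varepsilon^{2^*-1}\big).
$$
We have $U_\varepsilon\rightharpoonup0$ in $H$ and $U_\varepsilon^{2^*-1}\rightharpoonup0$ in $L^{(2^*)'}$. So $D_\varepsilon\to0$ uniformly for $u$ in compact subsets of $H$. Moreover, the $L^1$ norms of $U_\varepsilon$, $U_\varepsilon^{2^*-1}$ and $\Delta U_\varepsilon$ are $O(\varepsilon^{(N-2)/2})$. Therefore
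\begin{equation}\label{inter}
|D_\varepsilon(u,t)|\le C_1|u|_\infty\,\varepsilon^{(N-2)/2}\qquad\text{if }|u|_\infty\le1 .
\end{equation}

Take $h$ from Lemma \ref{cycle} with $K=c^*+1$ and $r=\min\{1,c_0/(2C_1)\}$. Set $h_t=h+tU_\varepsilon$ for $0\le t\le R$, and let $\varepsilon\to0$. By \eqref{bubble} and property (a),
\begin{gather*}
\Phi(h_t)\le-1+o(1)\ \text{ on }X_0,\qquad\Phi(h_R)\le-1+o(1)\ \text{ on }X,\\
\Phi(h_t)\le c^*-\delta+o(1)\ \text{ on }X\setminus X_1 .
\end{gather*}
On $X_1$ we use \eqref{inter} and property (b). If $N\ge6$, then
$$
\Phi(h)+|D_\varepsilon(h,t)|\le C_1r\varepsilon^2\le c_0\theta/2 .
$$
If $N=4,5$, then
$$
\Phi(h)+|D_\varepsilon(h,t)|\le-\kappa|h|_\infty^2+C_1|h|_\infty\varepsilon^{(N-2)/2}\le\frac{C_1^2}{4\kappa}\varepsilon^{N-2}=o(\theta).
$$
In both cases \eqref{bubble} gives $\Phi(h_t)<c^*$ on $X_1$ for small $\varepsilon$. This contradicts Lemma \ref{cycle}(c).
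\end{proof}

\section{Multiplicity result}

In the odd case we need only our standing assumption on the weight.

\begin{thm}\label{mult}
Assume {\bf (G)} with $\gamma<2^*$, and let $g$ be odd. Then, for every $\lambda\in\mathbb R$, equation \eqref{P} has a sequence of solutions $u_k$ with $\Phi(u_k)\to+\infty$.
\end{thm}

\begin{proof}
By Theorem \ref{comp}, $(C)_c$ holds at all levels. Let $\varepsilon>0$ be small. On the subspace of Lemma \ref{bumps}(ii) with $s=\gamma$ we have
$$
\Phi(u)\ge\tfrac14\|u\|^2-C\varepsilon^\gamma\|u\|^\gamma .
$$
So $\Phi\ge(4\varepsilon^2)^{-1}-C$ on its sphere of radius $1/\varepsilon$. On the span of any number of functions from Lemma \ref{bumps}(i), with $\alpha=\gamma$, we have $\Phi(v)\le C\|v\|^2-c\|v\|^\gamma$, which is bounded above. By {\bf (T3)} there is a critical value not less than $(4\varepsilon^2)^{-1}-C$. Let $\varepsilon\to0$.
\end{proof}

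\subsection{Quasilinear equations and systems}

Let $n\ge1$, and let $p_i,\alpha_i>1$ satisfy
$$
\sum_{i=1}^n\frac{\alpha_i}{p_i}>1>\sum_{i=1}^n\frac{\alpha_i}{p_i^*}.
$$
In $W=\prod_iW_0^{1,p_i}(\Omega)$ consider the system
\begin{equation}\label{S}
-\Delta_{p_i}u_i=\lambda|u_i|^{p_i-2}u_i+\alpha_if(x)|u_i|^{\alpha_i-2}u_i\prod_{j\ne i}|u_j|^{\alpha_j},\qquad i=1,\dots,n .
\end{equation}
For $n=1$ this is \eqref{star} with subcritical growth, and for $n=2$ it is Example 4 of \cite{Il}. The energy is $\Phi_\lambda=\sum_iP_i/p_i-F$, where
$$
P_i=\|u_i\|^{p_i}-\lambda|u_i|_{p_i}^{p_i},\qquad F=\int f\prod_i|u_i|^{\alpha_i}.
$$
Choose $s_i\in(p_i,p_i^*)$ with $\sum\alpha_i/s_i\le1$. By H\"older's inequality,
\begin{equation}\label{hold}
|F(u)|\le C\prod_i|u_i|_{s_i}^{\alpha_i}.
\end{equation}
Likewise $F$ is weakly continuous and of class $C^1$, and $F'$ is compact.

The vector Nehari manifold $\mathcal N_\lambda$ of \cite{Il} is given by $u_i\ne0$ and $P_i=\alpha_iF$ for all $i$. Put $a_i=\alpha_i/p_i$, $d=\sum a_i-1$ and
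$$
J_\lambda=\frac1F\prod_i(P_i^+)^{a_i}\qquad\text{on }\{F>0\}.
$$
This quotient is invariant under $u\mapsto t\cdot u=(t_1u_1,\dots,t_nu_n)$, where $t_i>0$. If $J_\lambda(u)>0$, exactly one point $t\cdot u$ lies on $\mathcal N_\lambda$. At that point
\begin{equation}\label{fib}
\Phi_\lambda=C\,J_\lambda^{1/d},\qquad(\log J_\lambda)'=\Phi_\lambda'/F,
\end{equation}
with $C>0$ depending only on the exponents. Hence critical points of $J_\lambda$ at positive levels give solutions of \eqref{S}. Local minimizers of $J_\lambda$ at positive levels give local minimizers of $\Phi_\lambda$ on $\mathcal N_\lambda$.

The next proof is an application of Struwe's monotonicity trick \cite{St} to $J_\lambda$.

\begin{thm}\label{ae}
For almost every $\lambda\in\mathbb R$, system \eqref{S} has a sequence of solutions in $\mathcal N_\lambda$ whose energies tend to $+\infty$.
\end{thm}

\begin{proof}
Let $c_k(\lambda)=\inf_A\max_AJ_\lambda$, where $A$ runs over the compact symmetric subsets of $\{F>0\}$ of Krasnoselskii genus at least $k$. Such sets exist: take all $u_i$ equal to $\sum t_jw_j$, with $t$ on the unit sphere and $w_j$ from Lemma \ref{bumps}(i) for $\alpha=\sum\alpha_i$. So $c_k$ is a finite nonincreasing function of $\lambda$.

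By Lemma \ref{bumps}(ii), a set of large genus contains a point with $|u_i|_{s_i}\le\varepsilon\|u_i\|$ for all $i$. In view of \eqref{hold}, $c_k(\lambda)\to\infty$ as $k\to\infty$.

For almost every $\lambda$, all the functions $c_k$ are differentiable at $\lambda$. Fix such a $\lambda$ and a $k$ with $c=c_k(\lambda)>0$. It suffices to show that $c$ is a critical value of $J_\lambda$.

There is $K>0$ such that, for every small $\delta>0$, some admissible $A$ satisfies $\max_AJ_{\lambda-\delta}<c+K\delta$. We normalize it so that $\|u_i\|=1$ on $A$. If $u\in A$ and $J_\lambda(u)\ge c-\delta$, then
$$
\prod_i\Big(1+\frac{\delta|u_i|_{p_i}^{p_i}}{P_i}\Big)^{a_i}=\frac{J_{\lambda-\delta}(u)}{J_\lambda(u)}\le\frac{c+K\delta}{c-\delta}.
$$
Hence $|u_i|_{p_i}^{p_i}\le CP_i$ with $C$ independent of $\delta$. Since $P_i+\lambda|u_i|_{p_i}^{p_i}=1$ and $J_\lambda(u)\le2c$, such points belong to
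$$
\mathcal D=\{u:\ \|u_i\|=1,\ P_i\ge\kappa\ \text{for all }i,\ F\ge\kappa\},
$$
where $\kappa>0$ does not depend on $\delta$.

On a closed uniform neighbourhood $\mathcal D'$ of $\mathcal D$ we have $P_i,F\ge\kappa/2$, and $J_\lambda$ is $C^1$ there. If $J_\lambda'\to0$ along a sequence in $\mathcal D'$, then
$$
P_i'=\frac{P_i}{a_iF}\,D_{u_i}F+o(1).
$$
The compactness of $F'$ and the $(S_+)$ property of $-\Delta_{p_i}$ give a convergent subsequence.

Suppose that $c$ is not a critical value. Then $\|J_\lambda'\|$ is bounded away from zero at the points of $\mathcal D'$ where $J_\lambda$ is close to $c$. The equivariant deformation lemma \cite[Lemma 3.1]{Wi}, whose proof uses the functional only on $\mathcal D'$, gives $\varepsilon>0$ and an odd continuous map $\eta$ of $\{F>0\}$ into itself such that
$$
J_\lambda\circ\eta\le J_\lambda,\qquad\eta(\mathcal D\cap\{J_\lambda\le c+\varepsilon\})\subset\{J_\lambda\le c-\varepsilon\}.
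$$
For $K\delta\le\varepsilon$, the admissible set $\eta(A)$ has $\max J_\lambda<c$. This is a contradiction.
\end{proof}

\section{The Nehari manifold method between the first eigenvalues}

Take $n=2$ in \eqref{S} and write $(p,q)$, $(\alpha,\beta)$, $(u,v)$ for the exponents and the unknowns. Let $R_p(u)=\|u\|^p/|u|_p^p$. Let $\lambda_{1,p}$ be its minimum, attained at the positive eigenfunction $\phi_p$, and define $R_q$, $\lambda_{1,q}$ in the same way. The extreme value computed in \cite{Il} is
$$
\lambda^*_{max}=\inf\big\{\max\{R_p(u),R_q(v)\}:\ u,v\ne0,\ F(u,v)\ge0\big\}.
$$
Suppose that $\lambda_{1,q}<\lambda_{1,p}$. Nehari solutions are known for $\lambda<\lambda_{1,q}$ and for $\lambda_{1,p}<\lambda<\lambda^*_{max}$; see \cite{BI,Il}. It is observed in \cite{Il} that between the two eigenvalues the infimum of $\Phi_\lambda$ on $\mathcal N_\lambda$ degenerates to zero, and it is conjectured that NMM gives no solutions there. A solution of NMM means in \cite{Il} a local minimizer on $\mathcal N_\lambda$. We show that the conjecture fails whenever the second interval is nonempty.

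\begin{thm}\label{gap}
Assume $\lambda_{1,q}<\lambda_{1,p}<\lambda^*_{max}$. Then there is $\lambda_*\in[\lambda_{1,q},\lambda_{1,p})$ such that, for every $\lambda\in(\lambda_*,\lambda_{1,p})$, the functional $\Phi_\lambda$ has a local minimizer on $\mathcal N_\lambda$ with nonnegative components. This minimizer solves \eqref{S}.
\end{thm}

\begin{proof}
Fix $s\in(\lambda_{1,p},\lambda^*_{max})$ and put $\mathcal E=\{F>0,\ R_p(u)\le s\}$. By Lemma \ref{bumps}(i), applied to the weight $f\phi_p^\alpha$, this set contains a pair $(\phi_p,w)$.

Let $0<\lambda<\lambda_{1,p}$. On $\mathcal E$ we have $R_q(v)\ge\lambda^*_{max}$. So, under the normalization $\|u\|=\|v\|=1$,
$$
P_1\ge1-\lambda/\lambda_{1,p}>0,\qquad P_2\ge1-\lambda_{1,p}/\lambda^*_{max}>0 .
$$
Thus $F$ stays away from zero along a normalized minimizing sequence for $J_\lambda$ on $\mathcal E$. By weak lower semicontinuity, its weak limit lies in $\mathcal E$ and is a minimizer. Passing to absolute values, we may take it nonnegative.

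At the points of $\mathcal E$ where $R_p(u)=s$, inequality \eqref{hold} gives
$$
J_\lambda\ge c\,(1-\lambda_{1,p}/s)^{a_1}(1-\lambda_{1,p}/\lambda^*_{max})^{a_2}.
$$
The right side is positive and independent of $\lambda$. On the other hand,
$$
J_\lambda(\phi_p,w)\le C(\lambda_{1,p}-\lambda)^{a_1}.
$$
Hence, for $\lambda$ close to $\lambda_{1,p}$, the minimizer satisfies $R_p(u)<s$. It is then an unconstrained local minimizer of $J_\lambda$ at a positive level, and \eqref{fib} completes the proof.
\end{proof}

\begin{rem}
The hypothesis $\lambda_{1,p}<\lambda^*_{max}$ can be met in every domain. If it fails, then by compactness $\int f\phi_p^\alpha|v|^\beta\ge0$ for some $v$ in the set $\{|v|_q=1,\ R_q(v)\le\lambda_{1,p}\}$. This set is compact in $L^{s_2}$. So the inequality is impossible when $f=1$ on a sufficiently small ball and $f=-1$ elsewhere.
\end{rem}

\end{document}
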